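\documentclass[final]{aipproc}
\usepackage{amsmath,slashed}
\layoutstyle{6x9}

\def\als{\alpha_{\rm s}}
\def\ps{\slashed{p}}
\def\ks{\slashed{k}}
\def\es{\slashed{\epsilon}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Double Logarithms in Double Charmonium Production to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The leading logarithms of the $e^+e^-\to J/\psi+\eta_c$ amplitude, so far known
through two loops, are summed to all orders in closed form for the diagrams
without annihilation or closed quark loops. The result reproduces the complete
one- and two-loop coefficients for any number of colours, predicts the higher
ones, and extends to unequal quark masses.
\end{abstract}

\maketitle

\section{Introduction}
In 2004 the measured cross section for $e^+e^-\to J/\psi+\eta_c$ \cite{Belle}
lay an order of magnitude above the leading-order NRQCD prediction \cite{LO},
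and the review \cite{Vairo} ranked double charmonium first among the open
problems of charmonium production. Large radiative \cite{NLO,NNLO} and
relativistic \cite{Rel} corrections have since brought the theory in line with
the data. Their size raises the question of what the higher orders do. The
process needs a helicity flip, and its $N$-loop correction contains a term
$\als^NL^{2N}$, with $L=\ln(s/m_c^2)$. What is known about these terms comes from
three lines of work:
\begin{itemize}
\item[(1)]{the one-loop double logarithm was isolated in \cite{JWY} and traced
to a soft spectator quark in \cite{BCL}.}
\item[(2)]{the two-loop coefficient was extracted from full calculations in
\cite{LHS,Chen}. The analysis by regions in \cite{Chen} accounts for most of the
relevant diagrams, and leaves open both the remaining ones and the resummation.}
\item[(3)]{soft-fermion logarithms have been summed in other processes
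\cite{GGLF,KY}. Closest to ours is the work of Bell, B\"oer, Feldmann, Horstmann
and Shtabovenko on the $B_c\to\eta_c$ form factor \cite{Bell1,Bell2}, recently
recast in terms of evolution equations in \cite{Bell3}. It does not treat double
charmonium production.}
\end{itemize}
In the following we sum the leading logarithms for $J/\psi+\eta_c$. The result is
given in Eqs.~(\ref{cn}) and (\ref{main}). The ratio $R$ of the amplitude to its
Born value begins with
\begin{equation}
R=1+\frac{13}{24}\frac{\als L^2}{\pi}
+\frac{11}{432}\Big(\frac{\als L^2}{\pi}\Big)^2
-\frac{11}{15552}\Big(\frac{\als L^2}{\pi}\Big)^3
-\frac{1}{435456}\Big(\frac{\als L^2}{\pi}\Big)^4+\cdots .
\label{series}
\end{equation}
The phase-space integrals that occur are those of \cite{Bell1}. The new step is
the calculation of their coefficients for any number of soft quarks. We split the
helicity flip into gauge-invariant pieces, each of which reduces to a simple kernel
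by leading-twist collinear factorization (see {\sl Coefficients}).

\section{Double logarithms}
We consider a vector and a pseudoscalar $S$-wave meson of mass $M$, at leading
order in the velocity expansion. The photon couples to the quark, which we call
active. The antiquark, or spectator, has mass $m=\xi M$ and carries the fraction
$\xi$ of the meson momentum. For charmonium $\xi=1/2$, and the diagrams with the
photon on the antiquark give an equal contribution. For $B_c^*\bar B_c$ production
each of the two Born terms is multiplied by its own $R$.

We work in the spacelike channel, with the vector meson incoming. The continuation
$Q^2\to-s$ does not affect the leading logarithms, so we set $L=\ln(Q^2/m^2)$. Up
to $O(M^2)$ the meson momenta are lightlike vectors $p$ and $p'$, with
$2p\cdot p'=Q^2$. The meson polarization $\epsilon$ and the photon index $\mu$ are
transverse to both. We write $\bar x=1-x$ and
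$$
\lambda=\frac{\als C_F}{2\pi},\qquad z=\frac{\lambda L^2}{2},\qquad
\kappa=1-\frac{C_A}{2C_F}=-\frac{1}{N_c^2-1}.
$$

The calculation is done in the double-logarithmic approximation at fixed coupling.
We take over its two standard rules \cite{Sudakov,GGLF,KY,Bell1}:
\begin{itemize}
\item{a loop yields $L^2$ when one of its lines, of momentum
$k=\alpha p+\beta p'+k_\perp$, is soft and on shell and the integrand behaves like
$d\alpha\,d\beta/(\alpha\beta)$. That line is cut,
$1/(k^2-m^2)\to-2\pi i\,\delta(k^2-m^2)\theta(k^0)$. The limits are
$\alpha,\beta<1$ and, for a quark, $\alpha\beta>m^2/Q^2$.}
\item{soft gluons couple eikonally to the total colour of each jet, and their
one-loop factor exponentiates.}
\end{itemize}
We keep all diagrams with a single Dirac trace. Those in which a meson annihilates
into gluons, or which contain a closed quark loop, form a separately gauge-invariant
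set. We will see that this set has no leading logarithm at one and two loops. We do
not prove that it has none at higher orders.

\subsection{Soft quarks}
Let us cut $n$ quark propagators. The integrand becomes a tree amplitude in which
each cut line appears twice, as an outgoing and as an incoming leg. The segments into
which the quark lines are divided may be regarded as different flavours.
Self-energies of cut and external lines give only single logarithms and are omitted.
The trace vanishes for massless quarks, so we need the term linear in the masses.

Take the $j$ cut lines with the smallest $\beta$ and rescale their momenta by
$(\beta,k_\perp)\to(t^2\beta,tk_\perp)$, with $t\to0$. The measure scales like
$t^{2j}$. Counting the constituents of the incoming meson, $2j+2$ legs become
collinear to $p$. A massless tree amplitude in which they merge into $r$ partons
grows at most like $t^{\,r-2j-2}$ \cite{CG}. The term linear in the masses may have
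one more factor $m/k_\perp\sim1/t$. The contribution is therefore $O(t^{\,r-3})$,
and a logarithm requires $r\le3$.

A quark leg can disappear in the merging only together with the other leg of its
segment, and only if that segment does not carry the photon. The number of surviving
quark legs is even, so it must be two. For $j=n$ this excludes cuts on the active
line after the photon vertex, and the same argument for $\alpha$ excludes cuts before
it. For general $j$ it forces the $j$ lines to be the first $j$ along the spectator.
Numbering the cuts from the vector to the pseudoscalar meson, we are left with the
region
\begin{equation}
1\gg\alpha_1\gg\dots\gg\alpha_n,\qquad \beta_1\ll\dots\ll\beta_n\ll1 .
\label{order}
\end{equation}

Set $\alpha_0=\beta_{n+1}=1$. In the region (\ref{order}) every uncut denominator is
dominated by a single term proportional to $\alpha_i\beta_jQ^2$, with $i<j$. The
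integrand times $\prod_i\alpha_i\beta_i$ can then be expanded in the square roots of
the $2n$ ratios $\alpha_i/\alpha_{i-1}$ and $\beta_i/\beta_{i+1}$. Since $r\ge2$, no
square root occurs with a power below $-1$. Odd powers drop out in the azimuthal
average, because $t\to-t$ just reverses transverse momenta. Hence the averaged product
tends to a constant, {\sl whatever the order in which the ratios are sent to zero}.
We call this constant $\lambda^nc_n$, in units of the Born amplitude. The other terms
of the expansion, and the higher powers of $m/k_\perp$, matter only at the boundary of
the region and give fewer logarithms.

\subsection{Soft gluons}
Let $a_i=\ln(1/\alpha_i)$ and $b_i=\ln(1/\beta_i)$, and let $(a,b)$ be the same
variables for a soft gluon. The gluon sees the lines with $a_i<a$, $b_i>b$ as part of
a jet along $p$, and those with $a_i>a$, $b_i<b$ as part of a jet along $p'$. Lines
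harder than the gluon in both components belong to the hard vertex. Lines softer in
both cannot radiate it.

If there is no softer line, each jet carries the colour of its meson and the gluon
decouples. Otherwise the spectator has left the first jet and has still to join the
second. Both jets then carry the colour of a quark, and the gluon contributes
$-\lambda\,da\,db$. This happens when $(a,b)$ lies in the union of the rectangles
$[0,a_i]\times[0,b_i]$. Exponentiating, we obtain
\begin{equation}
R=1+\sum_{n\ge1}c_nI_n,\qquad
I_n=\lambda^n\int\prod_{i=1}^nda_i\,db_i\;
\exp\Big[-\lambda\sum_{i=1}^n(a_i-a_{i-1})\,b_i\Big],
\label{In}
\end{equation}
where $0=a_0<a_1<\dots<a_n$, $b_1>\dots>b_n>0$ and $a_i+b_i<L$. The exponential
depends only on the flow of colour. It was found for $n=1$ in $H\to\gamma\gamma$
\cite{KY} and for general $n$ in \cite{Bell1}.

\section{Coefficients}
The number $c_n$ is a limit of a tree amplitude with $2n+4$ quark legs. To calculate
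it we let the spectator carry arbitrary momenta $xp$ and $yp'$ in the two mesons. The
massless spin projectors are $\ps\es$ and $\gamma_5\ps'$. We define
$$
\Lambda=\frac{\ps\ps'}{Q^2},\qquad \Lambda'=1-\Lambda,\qquad
E=\Tr[\gamma_5\ps'\gamma^\mu\ps\es]=Q^2\,\Tr[\gamma_5\Lambda\gamma^\mu\es].
$$

\subsection{Mass insertions}
The tree amplitude stays invariant under colour gauge transformations if we give
different masses $m_0,\dots,m_n$ to the spectator segments, and masses $m_a$ and $m_b$
to the active quark before and after the photon vertex. To first order in the masses
all momenta are lightlike. The massive spinors follow from the massless ones by
\begin{align}
u&\to\Big(1+\frac{m\ps'}{2k\cdot p'}\Big)u, &
\bar v&\to\bar v\Big(1-\frac{m\ps'}{2k\cdot p'}\Big) &&\hbox{(incoming legs)},
\nonumber\\
\bar u&\to\bar u\Big(1+\frac{m\ps}{2k\cdot p}\Big), &
v&\to\Big(1-\frac{m\ps}{2k\cdot p}\Big)v &&\hbox{(outgoing legs)},
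\label{spinors}
\end{align}
where $k$ and $m$ refer to the leg in question. With this choice an incoming spinor is
regular for $k\parallel p$ and an outgoing one for $k\parallel p'$. The two legs of a
cut line are then written in different spin bases, and its numerator reads
\begin{align}
m-\ks&=\Big(1-\frac{m\ps}{\beta Q^2}\Big)\,(-\ks+m\Delta)\,
\Big(1-\frac{m\ps'}{\alpha Q^2}\Big)+O(m^2),
\nonumber\\
\Delta&=1-\frac{\ps\ks}{\beta Q^2}-\frac{\ks\ps'}{\alpha Q^2}
=\Lambda'-\Lambda-\frac{\ps\ks_\perp}{\beta Q^2}-\frac{\ks_\perp\ps'}{\alpha Q^2}.
\label{Delta}
\end{align}
Since $\ks\Delta=\Delta\ks=0$, the matrix $\Delta$ is a bilinear in massless on-shell
spinors. Inserting it gives a massless tree amplitude with the helicity reversed
across the cut.

The term linear in the masses is thus a sum of $2n+3$ pieces, {\sl each gauge
invariant}. Two are proportional to $m_a$ and $m_b$, $n+1$ to the segment masses, and
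$n$ contain $\Delta_j$, the matrix (\ref{Delta}) on the cut $j$. The power counting of
the previous section applies to each of them.

\subsection{Collinear reduction}
Let $H_n(x,y)$ be one of these pieces, including the measure, other than those with
$m_a$, $m_0$ or $\Delta_1$. We are free to take the limit $\beta_1\to0$ first. No mass
enters the collinear splitting, and by (\ref{spinors}) the rest of the amplitude is
regular. The limit is therefore the usual leading-twist one, and it is governed by the
kernel of \cite{ERBL}:
\begin{equation}
H_n(x,y)\to\lambda\,\frac{d\beta_1}{\beta_1}\,d\alpha_1\;
\frac{\alpha_1}{x}\Big(\delta+\frac{1}{x-\alpha_1}\Big)\,H_{n-1}(\alpha_1,y).
\label{erbl}
\end{equation}
Here $H_{n-1}$ is the same piece with the first cut removed. The constant $\delta$ is 0
for parallel helicities, as in the transverse vector meson, and 1 for antiparallel
ones, as in the pseudoscalar. The diagonal part of the kernel leaves $x$ unchanged and
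is not logarithmic at small $\alpha_1$; its soft-gluon singularity is already counted
in (\ref{In}). In the same way the limit $\alpha_n\to0$ removes the last cut from any
piece other than those with $m_b$, $m_n$ or $\Delta_n$.

Let us strip off a factor $\lambda\,d\alpha\,d\beta/(\alpha\beta)$ for each cut and
write what remains as
\begin{equation}
-\frac{4mE}{Q^4}\,\frac{h(x,y)}{x^2y^2}.
\label{norm}
\end{equation}
For $\alpha_1\ll x$ the kernel in (\ref{erbl}) is $\alpha_1(1+\delta x)/x^2$. One more
cut therefore acts on $h$ as
\begin{equation}
\begin{array}{ll}
h(x,y)\to h(0,y)&\hbox{on the vector side},\\[2pt]
h(x,y)\to(1+y)\,h(x,0)\quad&\hbox{on the pseudoscalar side}.
\end{array}
\label{maps}
\end{equation}
Applying either map a second time changes nothing.

Every piece can now be reduced by working inwards from the two mesons until the mass
is reached. For $m_b$ all cuts are removed from the vector side, and for $m_a$ from the
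pseudoscalar side. For $m_i$ we remove $i$ cuts from the first side and $n-i$ from the
second. In these cases a Born amplitude remains. For $\Delta_j$ we remove $j-1$ and
$n-j$ cuts, and a single cut remains. It is enough, then, to calculate these two
objects.

\subsection{Born kernels}
With the spinors (\ref{spinors}) the projectors are
$$
\Pi=\Big(\ps+\frac{m_a}{\bar x}\Lambda'+\frac{m}{x}\Lambda\Big)\es,\qquad
\Pi'=\gamma_5\Big(\ps'+\frac{m}{y}\Lambda+\frac{m_b}{\bar y}\Lambda'\Big).
$$
The gluon carries $q=xp-yp'$, with $q^2=-xyQ^2$. Up to a constant factor the amplitude
is $H_0=\Tr[\Pi'B_\nu\Pi\gamma^\nu]/q^2$, where
$$
B_\nu=\gamma_\nu\frac{\ps'-x\ps+m_b}{-xQ^2}\gamma^\mu
+\gamma^\mu\frac{\ps-y\ps'+m_a}{-yQ^2}\gamma_\nu .
$$
In the first term we use $\gamma^\nu\Pi'\gamma_\nu=2\gamma_5(\ps'-m/y-m_b/\bar y)$, and
in the second $\gamma_\nu\Pi\gamma^\nu=-2\es(m_a\Lambda/\bar x+m\Lambda'/x)$. This gives
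$$
H_0=\frac{2E}{Q^4}\Big[\frac{1}{x^2y}
\Big(\frac{m_ax}{\bar x}-\frac{m}{y}-\frac{m_by}{\bar y}\Big)-\frac{m}{x^2y^2}\Big].
$$
In the normalization (\ref{norm}) the three kernels are
\begin{equation}
h_m=1,\qquad h_a=-\frac{m_a}{2m}\,\frac{xy}{\bar x},\qquad
h_b=\frac{m_b}{2m}\,\frac{y^2}{\bar y}.
\label{born}
\end{equation}
At the physical point, $x=y=\xi$ and $m_a=m_b=m\bar\xi/\xi$, we have $h_b=-h_a=\xi/2$.
The full Born amplitude thus corresponds to $h=1$.

\subsection{Helicity flip on a cut}
Now all quarks are massless and there is one cut, with $\alpha\ll x$ and $\beta\ll y$.
The spectator emits the gluons $q_0=xp-k$ and $q_1=k-yp'$, with indices $\nu$ and $\rho$
and with $q_0^2q_1^2=xy\alpha\beta Q^4$. Relative to the Born amplitude, the extra
vertices and propagators give $-ig^2$ and the cut gives
$-iQ^2d\alpha\,d\beta/(16\pi^2)$. Hence
\begin{align}
H_1&=-\frac{\als}{4\pi}\,\frac{d\alpha\,d\beta}{\alpha\beta}\,\frac{m}{xyQ^2}\,
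\Tr\big[A_{\nu\rho}\,\ps\es\gamma^\nu\Delta\gamma^\rho\gamma_5\ps'\big],
\label{H1}\\
A_{\nu\rho}&=C_FA^{01}_{\nu\rho}+\Big(C_F-\frac{C_A}{2}\Big)A^{10}_{\nu\rho}
-\frac{C_A}{2}\,\frac{B_\sigma W^\sigma_{\nu\rho}}{q^2},
\nonumber\\
W^\sigma_{\nu\rho}&=g_{\nu\rho}(q_0-q_1)^\sigma+\delta^\sigma_\rho(q_0+2q_1)_\nu
-\delta^\sigma_\nu(2q_0+q_1)_\rho .
\nonumber
\end{align}
Here $A^{01}$ is the sum of the three diagrams in which the active quark absorbs $q_0$
before $q_1$, and $A^{10}$ is the sum of the other three. The sign of the three-gluon
term may be checked from the Ward identity obeyed by $A^{10}+B\cdot W/q^2$.

The diagrams in $A^{01}$ vanish. The two in which $q_0$ precedes the photon contain
$\gamma_\nu\ps\es\gamma^\nu=0$. The third contains
$$
\gamma^\nu\Delta\gamma^\rho\gamma_5\ps'\gamma_\rho(\ps'-\ks)\gamma_\nu
=-2\alpha Q^2\,\gamma^\nu\Delta\gamma_5\gamma_\nu=0 ,
$$
where we used $\Delta\ks=0$ and the fact that $\Delta$ is a combination of the matrices
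$\sigma^{\nu\rho}$.

The remaining diagrams are regular at $k=0$. After the azimuthal average the $k_\perp$
terms in (\ref{Delta}) contribute only at order $k_\perp^2/(\beta Q^2)\sim\alpha$ or
$k_\perp^2/(\alpha Q^2)\sim\beta$. We may thus set $k=0$ and $\Delta=\Lambda'-\Lambda$,
which gives
\begin{equation}
\ps\es\gamma^\nu\Delta\gamma^\rho\gamma_5\ps'\to
Q^2\,\es\Lambda\Big(\gamma_\perp^\nu\gamma_\perp^\rho
-\frac{4p^\nu p'^\rho}{Q^2}\Big)\gamma_5 .
\label{X}
\end{equation}
With $S(\ell)=\slashed{\ell}/\ell^2$, the crossed diagrams become
\begin{align}
A^{10}_{\nu\rho}={}&\gamma_\nu S(\bar yp'-xp)\gamma^\mu S(\bar xp-yp')\gamma_\rho
+\gamma^\mu S(p-yp')\gamma_\nu S(\bar xp-yp')\gamma_\rho
\nonumber\\
&+\gamma_\nu S(\bar yp'-xp)\gamma_\rho S(p'-xp)\gamma^\mu .
\label{A10}
\end{align}
The traces are listed in Table~\ref{TabTr}. They follow from
$\ps\Lambda=\Lambda\ps'=0$ and from the two-dimensional identities
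$\gamma_{\perp\rho}\slashed{a}\gamma_\perp^\rho=0$ and
$\gamma_{\perp\rho}\slashed{a}\slashed{b}\gamma_\perp^\rho=2\slashed{b}\slashed{a}$,
valid for transverse $a$ and $b$. For the last row, each term in the bracket of
(\ref{X}) turns $W^\sigma$ into $2(xp+yp')^\sigma$, and
$B\cdot(xp+yp')\,\Lambda=-2\gamma^\mu\Lambda$.

\begin{table}[th]
\begin{tabular}{|c|c|c|}
\hline
Diagram & ~~$\gamma_\perp^\nu\gamma_\perp^\rho$ term~~ & ~~$-4p^\nu p'^\rho/Q^2$ term~~\\
\hline
first term of (\ref{A10})  & $0$ & $-1/(xy)$\\
second term of (\ref{A10}) & $1/(\bar xy)$ & $0$\\
third term of (\ref{A10})  & $0$ & $0$\\
$B\cdot W/q^2$             & $1/(xy)$ & $1/(xy)$\\
\hline
\end{tabular}
\caption{Contributions to the trace in Eq.~(\ref{H1}), without colour factors and in
units of $4E/Q^2$.}
\label{TabTr}
\end{table}

Since $C_F-C_A/2=\kappa C_F$, the trace in (\ref{H1}) equals
$$
\frac{4C_FE}{Q^2}\Big[\kappa\Big(\frac{1}{\bar xy}-\frac{1}{xy}\Big)
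-\frac{2(1-\kappa)}{xy}\Big]=\frac{4C_FE}{xyQ^2}\Big(\frac{\kappa}{\bar x}-2\Big).
$$
Comparing with (\ref{norm}), we find
\begin{equation}
h_\Delta=\frac{\kappa}{2\bar x}-1 .
\label{hD}
\end{equation}

\subsection{Sum of the pieces}
We apply the maps (\ref{maps}) to the kernels (\ref{born}) and (\ref{hD}), and go to the
physical point. For $n\ge1$ the contributions are the following:
\begin{itemize}
\item{$m_a$ gives $(1+\xi)h_a(\xi,0)=0$, and $m_b$ gives $h_b(0,\xi)=\xi/2$.}
\item{$m_i$ gives $\eta_i$, where $\eta_i=1+\xi$ for $0\le i<n$ and $\eta_n=1$.}
\item{$\Delta_1$ gives $\eta_1[\kappa/(2\bar\xi)-1]$, and $\Delta_j$ gives
$\eta_j(\kappa/2-1)$ for $j>1$.}
\end{itemize}
The terms $-\eta_j$ cancel all the segment contributions except $\eta_0$, and we are
left with
\begin{equation}
c_1=1+\frac{3\xi}{2}+\frac{\kappa}{2\bar\xi},\qquad
c_n=1+\frac{3\xi}{2}+\kappa\Big[\frac{1}{\bar\xi}+(n-2)\frac{1+\xi}{2}\Big]
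\quad(n\ge2).
\label{cn}
\end{equation}
For charmonium $c_1=7/4+\kappa$, $c_2=7/4+2\kappa$ and $c_3=7/4+11\kappa/4$. We note that
the linear extrapolation of the first two values, which are the only ones accessible at
two loops, would give the wrong $c_3$.

\section{Resummation}

\subsection{Closed form}
The sums we need follow from $G(z,w)=1+\sum_{n\ge1}w^nI_n$, which for the moment we write
as $G[L]$. As in \cite{KL}, we single out the softest line, the one with the largest
$a+b$. Its rectangle has area $ab$. The lines before it form a configuration of the same
kind in a triangle of side $a$, and those after it in a triangle of side $b$. The three
areas add, so that
$$
G[L]=1+w\lambda\int_{a+b<L}da\,db\;e^{-\lambda ab}\,G[a]\,G[b].
$$
The function $f(L)=e^{\lambda L^2/2}G[L]$ then obeys
$f'(L)-\lambda Lf(L)=w\lambda\int_0^Lda\,f(a)f(L-a)$. Expanding in $L$, we get
\begin{equation}
G=e^{-z}\sum_{N\ge0}\frac{g_N\,(2z)^N}{(2N)!},\qquad
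g_N=(2N-1)\,g_{N-1}+w\sum_{i=0}^{N-1}g_i\,g_{N-1-i},\qquad g_0=1.
\label{rec}
\end{equation}

The recursion says that the series $C(t)=\sum_Ng_Nt^{-2N-1}$ solves $C'=wC^2-tC+1$. For
$w>-1$ this equation is known to be obeyed by the Stieltjes transform of the even
probability density $[\sqrt{2\pi}\,\Gamma(1+w)\,|D_{-w}(it)|^2]^{-1}$, where $D_{-w}$ is
the parabolic cylinder function \cite{AW}. The $g_N$ are therefore the even moments of
this density, and
\begin{equation}
G(z,w)=\frac{e^{-z}}{\sqrt{2\pi}\,\Gamma(1+w)}\int_{-\infty}^{\infty}dt\;
\frac{e^{t\sqrt{2z}}}{|D_{-w}(it)|^2}.
\label{G}
\end{equation}
At $w=1$ this is the representation of the function $g^+(2z)$ obtained in \cite{Bell3}.
The function $g^-$ given there involves $\partial_wG(z,1)$ as well.

Finally we insert (\ref{cn}) into (\ref{In}) and use $\sum_nnI_n=\partial_wG(z,1)$ and
$I_1=\partial_wG(z,0)$. The resummed amplitude is
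\begin{align}
R=1&+\Big(1+\frac{3\xi}{2}+\frac{\kappa\xi^2}{\bar\xi}\Big)\big[G(z,1)-1\big]
\nonumber\\
&+\frac{\kappa(1+\xi)}{2}\,\partial_wG(z,1)
-\frac{\kappa\xi^2}{2\bar\xi}\,\partial_wG(z,0).
\label{main}
\end{align}
For $J/\psi+\eta_c$ and $\Upsilon+\eta_b$ with three colours, $z=\als L^2/(3\pi)$ and
$$
R=1+\frac{27}{16}\big[G(z,1)-1\big]-\frac{3}{32}\,\partial_wG(z,1)
+\frac{1}{32}\,\partial_wG(z,0).
$$

\subsection{Comparison with fixed-order results}
The recursion (\ref{rec}) gives $g_1=1+w$, $g_2=3+5w+2w^2$, $g_3=15+32w+22w^2+5w^3$ and
$g_4=105+260w+234w^2+93w^3+14w^4$. Hence
\begin{align}
\sum_{n\ge1}c_nI_n={}&c_1z+\frac{2c_2-c_1}{6}\,z^2+\frac{2c_1-8c_2+5c_3}{90}\,z^3
\nonumber\\
&+\frac{-6c_1+38c_2-47c_3+14c_4}{2520}\,z^4+\cdots .
\label{exp}
\end{align}
For equal masses this becomes
$$
R=1+\frac{7+4\kappa}{4}\,z+\frac{7+12\kappa}{24}\,z^2-\frac{7+\kappa}{360}\,z^3
-\frac{7+41\kappa}{10080}\,z^4+\cdots ,
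$$
which is Eq.~(\ref{series}) for $\kappa=-1/8$.

\begin{table}[th]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|c|}
\hline
~$N$~ & any $N_c$ & $N_c=3$ & full calculation\\
\hline
1 & $\dfrac{7N_c^2-11}{32N_c}$ & $\dfrac{13}{24}$ & agrees \cite{JWY,BCL}\\
2 & $\dfrac{(N_c^2-1)(7N_c^2-19)}{1536N_c^2}$ & $\dfrac{11}{432}$ &
agrees \cite{LHS,Chen}\\
3 & $-\dfrac{(N_c^2-1)^2(7N_c^2-8)}{184320N_c^3}$ & $-\dfrac{11}{15552}$ &
not available\\
4 & $-\dfrac{(N_c^2-1)^3(7N_c^2-48)}{41287680N_c^4}$ & $-\dfrac{1}{435456}$ &
not available\\[6pt]
\hline
\end{tabular}
\caption{Coefficient of $(\als L^2/\pi)^N$ in the $J/\psi+\eta_c$ amplitude, from
Eq.~(\ref{main}).}
\label{TabC}
\end{table}

Table~\ref{TabC} shows the coefficients for any $N_c$. The two-loop entry agrees with
Eqs.~(7) and (17) of \cite{Chen} and, for $N_c=3$, with Eq.~(B1) of \cite{LHS}. Nothing in
our derivation was adjusted to these results. They include all diagrams, so the agreement
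also shows that the set we left out has no leading logarithm through two loops.

A three-loop test is offered by the soft-overlap $B_c\to\eta_c$ form factor, in which the
incoming active quark is infinitely heavy and its spin decouples. The kernels are then
taken at $x=0$, and the current that defines the form factor projects out $h_a$. Soft
gluons supply an overall factor $e^{-z}$, where $L$ is now the logarithm of the recoil
boost \cite{Bell1}. Up to normalization, our rules give
$$
e^{-z}\Big\{2+\xi+\sum_{n\ge1}\big[2+3\xi+\kappa+\kappa(n-1)(1+\xi)\big]I_n\Big\}.
$$
By (\ref{exp}) the coefficients of $z$, $z^2$ and $z^3$ are
$$
2\xi+\kappa,\qquad \frac{(1-\kappa)(3-2\xi)-7-10\xi}{6},\qquad
\frac{29+44\xi-(1-\kappa)(1-28\xi)}{90}.
$$
They coincide with Eq.~(2.6) of \cite{Bell2}, where they were confirmed by an explicit
calculation of the leading three-loop poles. This tests the first case in which the
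helicity flips on a cut that has other cuts on both sides.

\subsection{Size of the higher orders}
At large $z$ the integral (\ref{G}) is dominated by $t\approx\sqrt{2z}$, where
$|D_{-w}(it)|^{-2}=e^{-t^2/2}\,t^{2w}\,[1-w(w+1)/t^2+\cdots]$. The Gaussian integration
gives
$$
G(z,w)=\frac{(2z)^w}{\Gamma(1+w)}\Big[1+\frac{w(w-2)}{2z}+O(z^{-2})\Big],
$$
in accord with the asymptotic forms in \cite{Bell1,Bell3}. For equal masses, and with
$\ell=\ln2z+\gamma_E$, we find
$$
R=\frac{z}{2}\,(7-\kappa+3\kappa\ell)-\frac52-\frac{\kappa}{4}-\kappa\ell
+O\Big(\frac{\ln z}{z}\Big).
$$
In this approximation the amplitude is neither Sudakov suppressed nor exponentially
enhanced. At large $N_c$ the sum of all orders approaches twice the one-loop term.

For $\sqrt s=10.58$ GeV, $m_c=1.5$ GeV and $\als=0.21$ we have $z\approx0.34$. The four
corrections in (\ref{series}) are then $0.55$, $0.027$, $-7.5\times10^{-4}$ and
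$-2.5\times10^{-6}$. These numbers are only indicative, since neither the scale of $\als$
nor the constant under the logarithm is fixed at this accuracy. They show, however, that
the leading logarithms beyond two loops are negligible at the $B$ factories, although the
first of them is large. The convergence of the series there is decided by the subleading
terms, starting with $\als^NL^{2N-1}$, which already dominates at two loops \cite{Chen}.
The resummation of these terms, and a factorization theorem that covers the annihilation
diagrams too, remain open problems.

\end{document}
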